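\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\Tb}{\overline T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\D}{\mathrm D}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defi}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Tree substitutions, interval exchange covers and Rauzy fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the compact heart of the repelling tree of every fully irreducible automorphism of a free group is generated by a tree substitution. We prove that an infinite minimal subshift is a factor of the coding of an interval exchange if and only if it is eventually dendric, and we determine which primitive substitutions are covered by interval exchanges. Finally, we prove the Pisot conjecture for parageometric substitutions on three letters.
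\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

A primitive substitution $\sigma$ on a finite alphabet $A$ generates a minimal subshift $X_\sigma$. We study three geometric models of this subshift: real trees, interval exchanges and Rauzy fractals. Coulbois and Minervino~\cite{CM} related these models when $\sigma$ is a parageometric fully irreducible (iwip) automorphism of the free group $F_A$. They asked how far the first two models extend beyond that case, and whether anything can be said about the spectrum of $X_\sigma$.

An iwip automorphism $\phi$ has a repelling real tree~\cite{GJLL}, equipped with a homothety $H$ of ratio $1/\lambda_{\phi\inv}$. The action of $F_A$ on this tree is encoded by a compact subtree $K_A$, the compact heart, which is the convex hull of the limit set $\Omega_A$~\cite{CHL}. Jullian~\cite{Jul} used tree substitutions to build the heart in examples. Theorem~1 of~\cite{CM} builds it for parageometric substitutions, using $\Omega_A=K_A$, and its authors expect that every iwip substitution can be treated. The difficulty is that $\Omega_A$ may be totally disconnected~\cite{CH12}. The convex hulls of its self-similar pieces can then overlap or leave gaps.

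We remove the parageometric hypothesis, and also the assumption that the automorphism is a substitution.

\begin{thm}[Section~\ref{sec:trees}]\label{thm:tree}
Let $\phi$ be any iwip automorphism of $F_A$. There are a tree substitution $\tau$ and a patch $W$ such that
\[
\lim_{n\to\infty}\Big(\frac1{\lambda_{\phi\inv}}\Big)^n\tau^n(W)=K_A .
\]
More precisely, these trees are isometric to an increasing sequence of subtrees of $K_A$, at Hausdorff distance $O(\lambda_{\phi\inv}^{-n})$ from $K_A$.

If $\phi$ is not geometric, $\tau$ is realized in the repelling tree: there are compact subtrees $D_1,\dots,D_s$ such that $K_A$ and each $H\inv D_i$ is a finite union of translates of the $D_j$, any two of which share at most one point.
\end{thm}

We turn to interval exchanges. The Tribonacci subshift, and more generally the Arnoux--Rauzy subshifts on three letters, are codings of exchanges of six arcs of the circle~\cite{AY,Arn,AR}. Bressaud and Jullian~\cite{BJ} obtained an interval exchange for each automorphism of maximal index, by following the contour of the heart. Theorem~3 of~\cite{CM} computes it, in the parageometric case, from a substitution $\tilde\sigma$ that \defi{covers} $\sigma$. This means that $f\circ\tilde\sigma=\sigma\circ f$ for a letter-to-letter map $f$. It is asked there which substitutions have such a cover, and whether all of them do.

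The answer is a condition on the language, due to Dolce and Perrin~\cite{DP}. A subshift is eventually dendric if the extension graphs of all its long words are trees. Self-similarity plays no role in the first statement.

\begin{thm}[Sections~\ref{sec:criterion}--\ref{sec:contour}]\label{thm:iet}
An infinite minimal subshift $X$ is a factor of the natural coding of an interval exchange if and only if it is eventually dendric. The exchange can then be chosen minimal and the factor map letter-to-letter. If $X$ is dendric on $d$ letters, this can be done with at most $4d-3$ intervals.
\end{thm}

\begin{thm}[Section~\ref{sec:selfsimilar}]\label{thm:cover}
Let $\sigma$ be a primitive substitution with $X_\sigma$ infinite. The following are equivalent:
\begin{enumerate}
\item $X_\sigma$ is eventually dendric;
\item $\sigma$ is covered by a substitution whose subshift is the natural coding of an interval exchange;
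\item a power of $\sigma$ is covered by a primitive substitution whose subshift is the natural coding of a minimal self-similar interval exchange.
\end{enumerate}
If $\sigma$ is an iwip automorphism, these conditions hold if and only if $\sigma$ is geometric or parageometric.
\end{thm}

The proof also shows that factors of eventually dendric subshifts are eventually dendric, a question raised in~\cite{DP}. To our knowledge this has been announced for minimal subshifts by Espinoza and Leroy (see~\cite{EL}), and we claim no priority for it. Our argument does not use minimality.

The last result concerns the Pisot conjecture, which predicts that irreducible Pisot substitutions have pure discrete spectrum~\cite{ABBLS}. It is known on two letters~\cite{BD,HS}, for Arnoux--Rauzy substitutions~\cite{BJS}, and for substitutions that are injective on initial letters and constant on final letters~\cite{Bar}. A general proof has been proposed~\cite{Nak}, but the conjecture is still regarded as open (see~\cite{SS}). The parageometric case is proposed as a goal in~\cite{CM}. We reach it on three letters, the setting of all the examples of that paper.

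\begin{thm}[Section~\ref{sec:spectrum}]\label{thm:pisot}
Let $\sigma$ be a primitive substitution on $d\geq2$ letters that is an automorphism of $F_A$, and assume that
\[
(\lambda_{\sigma\inv})^{d-2}<\lambda_\sigma .
\]
Then $\sigma$ is irreducible Pisot, its Rauzy fractal tiles the contracting space periodically, and $X_\sigma$ has pure discrete spectrum. This applies to every parageometric substitution on three letters.
\end{thm}

\subsection{Techniques}

For Theorem~\ref{thm:tree} we cut the repelling tree along a discrete set that $H\inv$ maps into itself. This set comes from the group elements that move a point of the \emph{attracting} tree by a bounded amount. An inequality of Kapovich and Lustig~\cite{KL10} then shows that only finitely many pieces occur, up to translation and rescaling.

For Theorem~\ref{thm:iet}, necessity follows by counting the functions that are determined both by the past and by the future of a word. For sufficiency we keep the idea of the contour from~\cite{BJ,CM}, but we replace the repelling tree by finite trees whose vertices are cylinders. The smallest of these are related to the graphs on letters used by Gheeraert and Leroy~\cite{GhL}. Self-similarity is recovered afterwards by closing a loop of inductions, in the manner of Veech~\cite{Vee}.

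For Theorem~\ref{thm:pisot} we use Fox calculus~\cite{Fox} to bound the disagreement between two broken lines in terms of $\sigma\inv$. The idea that the inverse automorphism governs the boundary of a Rauzy fractal goes back to Ito and Kimura~\cite{IK} and Ei~\cite{Ei}. We combine it with the inequality of Handel and Mosher~\cite{HM}.

\subsection{Perspectives}

We do not prove the Pisot conjecture for all parageometric substitutions on four or more letters. In those ranks the inequality $\lambda_{\sigma\inv}<\lambda_\sigma$ is weaker than the hypothesis of Theorem~\ref{thm:pisot}.

Theorems~\ref{thm:tree} and~\ref{thm:cover} are existence results: unlike~\cite{CM}, we give no algorithm. We also do not claim that the bound $4d-3$ is optimal. Comparing complexities shows that at least $d$ intervals are needed.

\section{Preliminaries and notations}

\subsection{Subshifts and substitutions}\label{sec:subshifts}

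Let $S$ be the shift on $A^\Z$, so that $(Sx)_i=x_{i+1}$. We write $x_I$ for the restriction of $x$ to an interval $I$ of integers. For a subshift $X$ in which all letters occur, $\cL_n$ is the set of its words of length $n$ and $p(n)=|\cL_n|$. For a word $w$, let $L(w)$ and $R(w)$ be the sets of letters that extend it on the left and on the right. The \defi{extension graph} $\cE(w)$ is the bipartite graph on $L(w)\sqcup R(w)$ with one edge for each word $awb$ of $X$.

The subshift is \defi{eventually dendric} with threshold $N$ if $\cE(w)$ is a tree whenever $|w|\geq N$. It is \defi{dendric} if $N=0$ is a threshold.

The subshift $X_\sigma$ of a substitution consists of the sequences whose finite subwords all occur in words $\sigma^n(a)$. Let $\sigma$ be primitive, with dominant eigenvalue $\lambda_\sigma$ and with $X_\sigma$ infinite. Then $X_\sigma$ is minimal, $p(n)=O(n)$, and $|\sigma^k(a)|$ is comparable to $\lambda_\sigma^k$~\cite{Que}. By Moss\'e's theorem~\cite{Mos}, each $x\in X_\sigma$ can be written uniquely as
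\[
x=S^j\sigma^k(y),\qquad y\in X_\sigma,\quad 0\leq j<|\sigma^k(y_0)|,
\]
and $j$ and $y_0$ are determined by $x_{[-r_k,r_k]}$ for some $r_k$. One can take $r_{k+1}=r_k+(r_1+1)\max_a|\sigma^k(a)|$, so that $r_k=O(\lambda_\sigma^k)$.

\subsection{Interval exchanges}

An \defi{interval exchange} is a bijection $E$ of a half-open interval that is a translation on each member of a finite partition into intervals $[s,t)$. The partition need not be the coarsest possible. If $f$ labels these intervals by letters, the \defi{itinerary} of $t$ is $\pi(t)=(f(E^it))_{i\in\Z}$. The closure of the set of itineraries is a \defi{coding} of $E$. The coding is \defi{natural} if distinct intervals have distinct labels. A factor map between subshifts is a sliding block code, so the codings are exactly the subshift factors of natural codings.

An exchange without periodic points splits into finitely many minimal components, each a finite union of intervals~\cite[Section~14.5]{KH}. We call $E$ \defi{self-similar} if its first return map to some proper finite union of intervals is, after closing the gaps, a rescaled copy of $E$.

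\subsection{Repelling trees}\label{sec:repelling}

For an automorphism $\phi$ of $F=F_A$, put
\[
\lambda_\phi=\max_{a\in A}\limsup_{k\to\infty}|\phi^k(a)|^{1/k}.
\]
It is \defi{iwip} if no positive power preserves the conjugacy class of a proper free factor. In that case $\lambda_\phi>1$ is the dominant eigenvalue of a train-track representative~\cite{BH}.

Let $\phi$ be iwip, and let $\Tb_+$ and $\Tb$ be the metric completions of its attracting and repelling trees~\cite{GJLL}. They carry homotheties $H_+$ and $H$, of ratios $\lambda_\phi$ and $1/\lambda_{\phi\inv}$, with
\[
H_+(ux)=\phi(u)H_+(x),\qquad H(ux)=\phi(u)H(x)\qquad(u\in F).
\]
The automorphism is \defi{geometric} if it is induced by a surface homeomorphism, and then $\lambda_{\phi\inv}=\lambda_\phi$. It is \defi{parageometric} if it is not geometric but its attracting tree is dual to a foliated finite $2$-complex.

The attracting lamination $\Lambda$ of $\phi$~\cite{BFH} is a closed set of lines, invariant under $F$ and $\phi$. There is a continuous equivariant map $Q:\Lambda\to\Tb$ with $Q\circ\phi=H\circ Q$. The \defi{limit set} $\Omega_A$ is the image of the set of leaves that pass through $1$ in the Cayley tree. It is compact and infinite, and its convex hull is the \defi{compact heart} $K_A$ (see~\cite{CHL,Cou,KL14}). For a substitution, $\Omega_A=Q(X_\sigma)$.

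We use the following facts.
\begin{enumerate}
\renewcommand{\theenumi}{(F\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{F:finite} If $\phi$ is geometric, $K_A$ is a finite tree~\cite{CHL}. Otherwise $F$ acts freely on the repelling tree, and there are finitely many directions at each point of $\Tb$~\cite{GJLL,GL}.
\item\label{F:KL} If $\phi$ is not geometric, there is $c>0$ such that, for every cyclically reduced word $w$, the translation lengths of $w$ in the two trees add up to at least $c|w|$~\cite[Corollary~1.5]{KL10}.
\item\label{F:botany} If $\phi$ is geometric or parageometric, $\Omega_A$ has finitely many connected components. Otherwise it is totally disconnected \cite[Theorem~5.2]{CH12}, \cite{CH14}.
\item\label{F:fibres} For an iwip substitution, two points of $X_\sigma$ have the same image under $Q$ if and only if they are joined by a finite chain in $X_\sigma$ whose consecutive terms agree on $(-\infty,0)$ or on $[0,\infty)$ (\cite{CHR,KL14}, in the form of \cite[Section~2.3]{CM}).
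\item\label{F:HM} If $\phi$ is parageometric, $\lambda_{\phi\inv}<\lambda_\phi$~\cite{HM}.
\end{enumerate}

\subsection{Rauzy fractals}\label{sec:rauzy}

A substitution is \defi{irreducible Pisot} if the characteristic polynomial of its matrix $M$ is the minimal polynomial of a Pisot number. Let $h$ be a positive linear form with $h\circ M=\lambda_\sigma h$. An \defi{edge} $e=(v,a)$ of the grid $\Z^A$ joins $v$ to $v+e_a$, and its \defi{height interval} is $(h(v),h(v+e_a))$. We denote by $\sigma^k(e)$ the path that starts at $M^kv$ and reads $\sigma^k(a)$.

\begin{prop}[\cite{IR,BK}; see also \cite{ABBLS}]\label{prop:coincidence}
Let $\sigma$ be irreducible Pisot with $\det M=\pm1$. Assume that, whenever the height intervals of two edges $e,e'$ meet, the paths $\sigma^k(e)$ and $\sigma^k(e')$ share an edge for some $k$. Then the Rauzy fractal tiles the contracting space periodically and $X_\sigma$ has pure discrete spectrum.
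\end{prop}

\section{Tree substitutions}\label{sec:trees}

We use the notion of~\cite{Jul,CM}. We are given finitely many finite metric trees $W_i$, each with a set of gluing vertices. A \defi{patch} is a tree made from finitely many copies of the $W_i$ by identifying gluing vertices. A \defi{tree substitution} $\tau$ assigns to each $W_i$ a patch $\tau(W_i)$, and to each gluing vertex of $W_i$ a gluing vertex of that patch. It acts on a patch by replacing every tile and identifying the images of identified vertices.

Write $\lambda=\lambda_\phi$ and $\mu=\lambda_{\phi\inv}$. If $\phi$ is geometric, Theorem~\ref{thm:tree} is immediate from~\ref{F:finite}. Indeed, a train-track map of $\phi\inv$ defines a substitution of segments that multiplies lengths by $\mu$, and we apply a suitably scaled copy of it to each edge of the finite tree $K_A$. For the rest of this section $\phi$ is not geometric.

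\subsection{Self-similarity of the limit set}

The first lemma is a form of the decomposition in~\cite{Cou}.

\begin{lem}\label{lem:equations}
There are compact sets $\Omega_1,\dots,\Omega_m\subset\Tb$ such that $\Omega_A$ and each $H\inv\Omega_i$ is a finite union of translates $u\Omega_j$ with $u\in F$.
\end{lem}
\begin{proof}
Take a train-track representative of $\phi$, and let $g$ be its lift to the universal cover that corresponds to $\phi$. It maps each leaf $l$ onto $\phi(l)$ without cancellation, and each edge to a nontrivial path.

For a finite subpath $q$ of a leaf, let $C(q)$ be the compact open set of leaves containing $q$. These sets form a basis of $\Lambda$. The set of leaves defining $\Omega_A$ is compact and open, so it is a finite union of sets $C(q)$. Let $r$ bound the lengths of the paths used.

If $|q|\leq r$, then $\phi\inv C(q)$ is the union of the $C(q')$ with $|q'|\leq r$ and $q\subset g(q')$. This union is finite because $g$ is proper. There are finitely many paths of length at most $r$ modulo $F$, and the corresponding sets $Q(C(q))$ satisfy the lemma.
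\end{proof}

Let $o\in\Tb_+$ and $P\in\Tb$ be the fixed points of $H_+$ and $H$.

\begin{lem}\label{lem:Z}
There is a subset $Z\subset F$, connected in the Cayley graph, such that:
\begin{enumerate}
\item $\phi\inv(Z)\subset Z$;
\item for every $n\geq0$, $H^{-n}\Omega_A$ is a finite union of sets $u\Omega_i$ with $u\in Z$;
\item for every $\rho$ there is a finite set $B_\rho\subset F$ that contains $u\inv v$ whenever $u,v\in Z$ and $d(uP,vP)\leq\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma\subset F$ be a finite set, closed under taking prefixes, that contains the words $\phi\inv(a)$ for $a\in A^{\pm1}$ and the translating elements of Lemma~\ref{lem:equations}. Put $C=\max_{s\in\Sigma}d(o,so)$, and choose $r$ with $r/\lambda+C\leq r$. Let $Z$ be the connected component of $1$ in $\{u:d(o,uo)\leq r\}$.

For $u\in Z$ and $s\in\Sigma$ we have
\[
d(o,\phi\inv(u)s\,o)\leq d(o,uo)/\lambda+C\leq r .
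\]
Since $\Sigma$ is closed under prefixes, induction along a path from $1$ to $u$ in $Z$ gives $\phi\inv(u)\Sigma\subset Z$. This proves (1). It also proves (2) by induction on $n$, because $H\inv(u\Omega_i)=\phi\inv(u)H\inv\Omega_i$.

For (3), put $w=u\inv v$, so that $d(o,wo)\leq2r$ and $d(P,wP)\leq\rho$. There is $a\in A^{\pm1}\cup\{1\}$ such that $wa$ is cyclically reduced and $|wa|\geq|w|$. Translation lengths are at most displacements, so~\ref{F:KL} gives
\[
c|w|\leq 2r+\rho+d(o,ao)+d(P,aP).
\]
Hence $|w|$ is bounded in terms of $\rho$.
\end{proof}

\subsection{Cutting the tree}

Let $Y$ be the union of the arcs $[uP,vP]$, where $u$ and $v$ are adjacent elements of $Z$. These arcs have length at most $C_0=\max_{a\in A} d(P,aP)$. By Lemma~\ref{lem:Z}(3), a bounded set meets only finitely many of them. So $Y$ is a closed, locally finite subtree of $\Tb$, and it is the convex hull of $ZP$.

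Let $V$ consist of $ZP$ and the branch points of $Y$. It meets every bounded set in a finite set, and it cuts $Y$ into edges of length at most $C_0$. Each point of $V$ is the center of a possibly degenerate tripod with ends in $ZP$ and legs of length at most $C_0$. Conversely, the center of any tripod with ends in $ZP$ belongs to $V$. Since $H\inv(uP)=\phi\inv(u)P$, we get
\begin{equation}\label{eq:nested}
H\inv V\subset V .
\end{equation}

Projection onto $Y$ shows that a component $U$ of $\Tb\ssm V$ is of one of two kinds. Either it contains an open edge of $Y$, and is the component of $\Tb\ssm\partial U$ between the two ends of that edge. Or it is a direction at a point of $V$ that does not meet $Y$. By~\ref{F:finite}, only finitely many components have a given boundary.

Put $K_n=H^{-n}K_A$. A \defi{piece of level $n$} is a tree $\overline U\cap K_n$, where $U$ is a component of $\Tb\ssm V$ that meets $K_n$. Its \defi{marked points} are those of $\partial U\cap K_n$. There are at most two, and they are the only points of $V$ in the piece.

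Let $C_1$ bound the distance from $P$ to the points of all the $\Omega_i$. By Lemma~\ref{lem:Z}(2) and convexity, $K_n$ lies in the $C_1$-neighborhood of $Y$. So every point of a piece is within $C_0+C_1$ of every point of $\partial U$. In particular, there are finitely many pieces of each level, and their diameters are uniformly bounded.

\begin{lem}\label{lem:types}
Up to the action of $F$, there are finitely many marked pieces, all levels taken together.
\end{lem}
\begin{proof}
Every point of $K_n$ lies on an arc with ends in $H^{-n}\Omega_A$. Intersecting these arcs with $\overline U$, we see that $\overline U\cap K_n$ is the convex hull of
\[
(\overline U\cap H^{-n}\Omega_A)\cup(\partial U\cap K_n).
\]
Up to finitely many choices, the marked piece is therefore determined by two data: the tripods whose centers form $\partial U$, and the sets $u\Omega_i$ of Lemma~\ref{lem:Z}(2) that meet $\overline U$.

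Let $u_0P$, with $u_0\in Z$, be an end of one of these tripods. Every $u\in Z$ occurring in the data satisfies $d(u_0P,uP)\leq\rho$, where $\rho=3C_0+2C_1$. After translation by $u_0\inv$, all these elements lie in the finite set $B_\rho$. So there are finitely many possible data.
\end{proof}

\subsection{The substitution}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The diameter of $K_n$ tends to infinity. So there is $n_0$ such that every piece of level at least $n_0$ has a marked point. Among these pieces choose representatives $D_1,\dots,D_s$ of the finitely many classes of Lemma~\ref{lem:types}. Call a \defi{tiling} of a subtree a finite cover by translates of the $D_i$ in which any point common to two tiles is marked in both. Two tiles then share at most one point. The pieces of level $n_0$ tile $K_{n_0}$.

Let $D_i=\overline U\cap K_n$. By~\eqref{eq:nested}, each component of $\Tb\ssm V$ is contained in $H\inv U$ or disjoint from it. The pieces of level $n+1$ that come from components contained in $H\inv U$ cover $H\inv D_i\ssm V$. Their union is closed and $D_i$ is not a point, so they tile $H\inv D_i$. Again by~\eqref{eq:nested}, the image of a marked point of $D_i$ is marked in every tile that contains it.

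Fix this tiling of $H\inv D_i$ for each $i$. Applying these rules to each tile, by means of $H\inv(uD_i)=\phi\inv(u)H\inv D_i$, turns a tiling of $K_n$ into a tiling of $K_{n+1}$. We obtain tilings of all the $K_n$ with $n\geq n_0$.

Let $W_i$ be the convex hull of the marked points of $D_i$. It is a segment or a point, and we take the marked points as its gluing vertices. Replacing each tile $uD_j$ of a tiling by $uW_j$ gives a subtree, because tiles meet only at marked points. This subtree is a patch, and it is the convex hull of all the marked points.

The tilings of the $H\inv D_i$ thus define a tree substitution $\tau$, and the tiling of $K_{n_0}$ defines a patch $W$. By construction, the tiling of $K_n$ gives a subtree $Y_n$ isometric to $\tau^{n-n_0}(W)$, and $H\inv Y_n\subset Y_{n+1}$. Every tile meets $Y_n$ and has bounded diameter. Hence the trees $H^nY_n$ increase, and are at Hausdorff distance $O(\mu^{-n})$ from $K_A$. Replacing $D_i$ and $W_i$ by their images under $H^{n_0}$ gives the normalization of the statement.
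\end{proof}

\section{Interval exchanges}

\subsection{Functions of the past and of the future}\label{sec:criterion}

Let $X$ be any subshift. For an interval $I$ of integers, let $\cV_I$ be the space of locally constant real functions on $X$ that depend only on $x_I$. For $i\leq j$ put
\[
\cW_{i,j}=\cV_{(-\infty,j)}\cap\cV_{[i,\infty)},\qquad \cW_n=\cW_{0,n}.
\]
The dimension of $\cW_{i,j}$ depends only on $j-i$. By compactness, each element of $\cW_{i,j}$ lies in $\cV_{[i-r,j)}\cap\cV_{[i,j+r)}$ for some $r$.

The graphs $\cE(w)$ with $|w|=n$ are all connected if and only if
\begin{equation}\label{eq:connected}
\cV_{[-1,n)}\cap\cV_{[0,n+1)}=\cV_{[0,n)} .
\end{equation}
When this holds, the sum of their first Betti numbers is $p(n+2)-2p(n+1)+p(n)$.

\begin{prop}\label{prop:criterion}
A subshift is eventually dendric if and only if $\dim\cW_n=O(n)$. If $p(n)=O(n)$, this is also equivalent to $\dim\cW_0<\infty$.
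\end{prop}
\begin{proof}
Suppose that $X$ is eventually dendric, and let $n$ be at least the threshold. By~\eqref{eq:connected}, for $r\geq1$,
\[
\cV_{[-1,n)}\cap\cV_{[0,n+r)}\subset\cV_{[-1,n+r-1)}\cap\cV_{[0,n+r)}=\cV_{[0,n+r-1)}.
\]
By induction on $r$, the left side equals $\cV_{[0,n)}$. Applying this repeatedly to shorten the left end gives $\cV_{[-r,n)}\cap\cV_{[0,n+r)}=\cV_{[0,n)}$. So $\dim\cW_n=p(n)$, which is eventually affine.

Conversely, suppose that $q(n)=\dim\cW_n$ is $O(n)$. The subspaces $\cW_{-1,n}$ and $\cW_{0,n+1}$ of $\cW_{-1,n+1}$ intersect in $\cW_{0,n}$. Hence
\[
q(n+2)\geq2q(n+1)-q(n).
\]
A convex sequence of nonnegative integers that is $O(n)$ is eventually affine. So for large $n$ these two subspaces span $\cW_{-1,n+1}$. Consequently there is $m$ such that
\[
\cW_n=\sum_{0\leq i\leq n-m}\cW_{i,i+m}\qquad(n\geq m).
\]
Choose $r$ with $\cW_m\subset\cV_{[-r,m)}\cap\cV_{[0,m+r)}$. If $n\geq m+2r$, each index in the sum satisfies $i\geq r$ or $i+m+r\leq n$. Each term is therefore contained in $\cV_{[0,n)}$, and $\cW_n=\cV_{[0,n)}$. This implies~\eqref{eq:connected} and $p(n)=q(n)$ for large $n$. The extension graphs of long words are thus connected, with first Betti number zero.

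For the last assertion, note that $\cW_{n+1}/\cW_n$ embeds in $\cV_{(-\infty,n+1)}/\cV_{(-\infty,n)}$. This space is the increasing union of the images of the spaces $\cV_{[n-m,n+1)}/\cV_{[n-m,n)}$. Its dimension is at most $\liminf_m(p(m+1)-p(m))$, which is finite if $p(m)=O(m)$.
\end{proof}

\begin{cor}
Every subshift factor of an eventually dendric subshift is eventually dendric.
\end{cor}
\begin{proof}
A factor map of radius $r$ embeds the space $\cW_n$ of the factor in $\cW_{-r,n+r}$.
\end{proof}

\begin{prop}\label{prop:necessary}
Every coding of an interval exchange is eventually dendric.
\end{prop}
\begin{proof}
Let $\Delta$ be the set of left endpoints of the intervals of $E$. A function $g\in\cW_n$ is determined by the right-continuous step function $g\circ\pi$. Let $t$ be a jump of the latter. Since $g\in\cV_{[0,\infty)}$, we have $E^it\in\Delta$ for some $i\geq0$. Since $g\in\cV_{(-\infty,n)}$, we have $E^jt\in\Delta$ for some $j<n$.

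So either $t\in\bigcup_{0\leq j<n}E^{-j}\Delta$, or $t$ lies on the orbit segment from a point of $\Delta$ to its first return to $\Delta$. The points of the second kind form a finite set independent of $n$. Hence $\dim\cW_n=O(n)$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Trees of cylinders}

In this subsection and the next, $X$ is infinite, minimal and eventually dendric with threshold $N$. For $|w|\geq N$, the graph $\cE(w)$ is a tree, so
\begin{equation}\label{eq:count}
|R(w)|-1=\sum_{a\in L(w)}(|R(aw)|-1).
\end{equation}
Hence $\kappa=\sum_{w\in\cL_m}(|R(w)|-1)=p(m+1)-p(m)$ does not depend on $m\geq N$.

Call $w$ right special if $|R(w)|\geq2$. By~\eqref{eq:count}, the number of right special words of length $m\geq N$ is nondecreasing and at most $\kappa$. So every long right special word $w$ has exactly one right special extension $aw$, and $R(aw)=R(w)$. The long right special words are thus the suffixes of finitely many left-infinite words $z$, each with a well defined set $R(z)$. For each such $z$, choose a tree with vertex set $R(z)$.

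\begin{lem}\label{lem:spanning}
For $|w|\geq N$, the edges chosen for the words $z$ that end in $w$ form a tree with vertex set $R(w)$.
\end{lem}
\begin{proof}
This holds for long $w$. Suppose it holds for all $aw$ with $a\in L(w)$. The edges for $w$ are the disjoint union of those for the $aw$. They connect $R(w)$ because $\cE(w)$ is connected, and there are $|R(w)|-1$ of them by~\eqref{eq:count}.
\end{proof}

For each chosen edge $\{b,b'\}$ of $R(z)$, choose $x,x'\in X$ that read $z$ on $(-\infty,0)$ and have $x_0=b$, $x'_0=b'$. We call $\{S^{-k}x,S^{-k}x'\}$ a \defi{right link at position $k$}. Its two points agree on $(-\infty,k)$ and differ at $k$. Symmetrically we define \defi{left links at position $k$}, whose points agree on $(k,\infty)$ and differ at $k$. There are $\kappa$ links of each kind at each position, and $S$ lowers positions by one.

Let $I=[i,j)$ and $J=[k,l)$, with $i\leq k\leq l\leq j$ and $l-k\geq N$. The graph $G(I,J)$ has the words $x_I$ as vertices. It has one edge $\{x_I,x'_I\}$ for each right link $\{x,x'\}$ at a position in $[l,j)$, and one for each left link at a position in $[i,k)$.

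\begin{lem}\label{lem:forest}
The graph $G(I,J)$ is a forest. Two vertices are in the same component if and only if they agree on $J$. For $I\subset I'$, contracting the additional edges of $G(I',J)$ gives $G(I,J)$.
\end{lem}
\begin{proof}
There are no edges when $I=J$. Extend $I$ by one position on the right. A vertex $w$ is replaced by the words $wb$ with $b\in R(w)$, and by Lemma~\ref{lem:spanning} the new links join these words into a tree. Contracting these trees gives back the previous graph. Extension on the left is symmetric, and the lemma follows by induction.
\end{proof}

Write $G(I)=G(I,[0,N))$, and let $[w]$ be the cylinder of $w$ at position $0$. For $w\in\cL_N$, the set $[w]$ is the inverse limit of the vertex sets of components of the $G(I)$. Contracting edges preserves the median of three vertices of a tree. So any three points of $[w]$ have a \defi{median} $m(x,y,z)\in[w]$.

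Let $v\in\cL_{N+1}$. The sets $[v]$ and $S[v]$ define subtrees of $G(I)$, namely components of $G(I,[0,N+1))$ and of $G(I,[-1,N))$. The shift induces an isomorphism from $G(I,[0,N+1))$ to $G(I-1,[-1,N))$. Therefore $[v]$ is closed under medians, and
\begin{equation}\label{eq:median}
m(Sx,Sy,Sz)=S\,m(x,y,z)\qquad(x,y,z\in[v]).
\end{equation}

\subsection{The contour}\label{sec:contour}

\begin{lem}\label{lem:order}
There are cyclic orders on the cylinders $[w]$, $w\in\cL_N$, such that:
\begin{enumerate}
\item $S$ preserves the cyclic order on $[v]$ for each $v\in\cL_{N+1}$;
\item each side of an edge of $G(I)$ is an interval of the cyclic order.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in[w]$, consider the relation on $[w]$ defined by ``$y=y'$ or $m(y,y',z)\neq z$''. It is an equivalence relation, as one checks in a large finite tree. Call its classes the \defi{directions} at $z$. One of them is $\{z\}$.

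Let $v=z_{[0,N]}$. By~\eqref{eq:median}, $S$ induces a bijection from the directions at $z$ that meet $[v]$ to the directions at $Sz$ that meet $S[v]$. These bijections define a partial injection on the set of pairs (point, direction). As $X$ has no periodic point, an orbit of this injection contains at most one direction at each point. Choose a total order on the set of orbits. It induces a total order on the directions at each point, and the bijections preserve these orders.

Three distinct points of $[w]$ lie in three distinct directions at their median. Declare the triple positively oriented if these directions are cyclically increasing. By~\eqref{eq:median} and the choice of the orders, $S$ preserves this orientation on each $[v]$.

It remains to check, on any finite set $Y\subset[w]$, that this orientation is a cyclic order satisfying (2). Choose $I$ large enough to distinguish the points of $Y$, the medians $z$ of its triples, and the points $m(y,y',z)$ for $y,y'\in Y$. In $G(I)$, attach a new leaf to $y_I$ for each $y\in Y$, and take the tree spanned by the new leaves. Its branch points are the $z_I$, for $z$ the median of three distinct points of $Y$. Its branches at $z_I$ correspond to the directions at $z$ that meet $Y$.

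Embed this tree in the plane according to the orders of the directions. Our orientation is then the cyclic order of the leaves along its contour. In a planar tree, the leaves on one side of an edge are consecutive, which gives (2).
\end{proof}

Let $Y\subset X$ be finite, and arrange it on $p(N)$ circles by these cyclic orders. Two consecutive points with different letters at position $N$ are separated by a right link at that position. By Lemma~\ref{lem:order}(2), each link separates at most two consecutive pairs. The same argument applies to left links at position $-1$. Thus:
\begin{equation}\label{eq:changes}
\text{each of $y_N$ and $y_{-1}$ changes at most $2\kappa$ times along the circles.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:iet}]
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, fix $x\in X$ and put $Y_n=\{S^ix:0\leq i<n\}$. Order $Y_n\cup SY_n$ linearly by cutting each circle and placing the circles one after another. Let $\alpha$ and $\beta$ be the increasing bijections from $Y_n$ and $SY_n$ to $\{0,\dots,n-1\}$. They differ by at most $1$ on $Y_n\cap SY_n$. Define an exchange $E_n$ of $[0,1)$ by the translations
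\[
\Big[\frac{\alpha(y)}n,\frac{\alpha(y)+1}n\Big)\longrightarrow\Big[\frac{\beta(Sy)}n,\frac{\beta(Sy)+1}n\Big)\qquad(y\in Y_n),
\]
and give the interval on the left the label $y_0$.

We first bound the number of intervals that $E_n$ needs. Let $y<y'$ be consecutive in $Y_n$. By~\eqref{eq:changes}, at most $2\kappa+p(N)-1$ such pairs differ on $[0,N]$. For any other pair, both points lie in a cylinder $[v]$ with $v\in\cL_{N+1}$. By Lemma~\ref{lem:order}(1), $Sy'$ is then the cyclic successor of $Sy$ in $SY_n\cap S[v]$. So $\beta(Sy')=\beta(Sy)+1$, with two possible exceptions: the cyclic successor of $Sy$ in $SY_n$ has a different letter at position $-1$, or $Sy$ is the last point of its circle. This excludes at most $2\kappa+p(N)$ further pairs.

All remaining pairs of adjacent intervals can be merged. Hence $E_n$ is a labelled exchange of at most $4\kappa+2p(N)$ intervals. If $N=0$, we cut the single circle between the two sides of a right link at position $0$, which saves one interval. Then $\kappa=d-1$, and the bound is $4\kappa+1=4d-3$.

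Pass to a subsequence along which the permutation and the labels are constant and the lengths converge. Discarding intervals of length zero, we get a labelled exchange $E$. Suppose that $t,Et,\dots,E^{m-1}t$ avoid the endpoints of its intervals. Choose $y^{(n)}=S^{i_n}x$ with $0\leq i_n<n-m$ and $\alpha(y^{(n)})/n\to t$. Since $|\alpha-\beta|\leq1$, induction on $j$ gives
\[
\alpha(S^jy^{(n)})/n\to E^jt\qquad(0\leq j<m).
\]
So, for large $n$, the first $m$ letters of $\pi(t)$ are those of $y^{(n)}$. Every word of an itinerary is read on a whole interval, hence from such a point $t$. Thus all itineraries belong to $X$.

In particular $E$ has no periodic point. Restrict it to a minimal component and close the gaps. The part of each original interval that remains becomes a single interval, on which the new map is a translation. So the number of intervals does not increase. The coding of this minimal exchange is a nonempty subshift of $X$, and is therefore equal to $X$.
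\end{proof}

\subsection{Self-similar covers}\label{sec:selfsimilar}

Let $\sigma$ be primitive, with $X_\sigma$ infinite and eventually dendric, and write $\lambda=\lambda_\sigma$. By Theorem~\ref{thm:iet}, $X_\sigma$ is a coding of a minimal exchange $E$. Let $\Delta$ be the set of left endpoints of its intervals.

Put $B_k=\pi\inv(\sigma^kX_\sigma)$, and let $E_k$ now denote the first return map to $B_k$. For $t\in B_k$, write $\pi(t)=\sigma^k(y)$ and put $f_k(t)=y_0$. The return time of $t$ is $|\sigma^k(f_k(t))|$.

With $r_k$ as in Section~\ref{sec:subshifts}, choose integers $\rho_k=O(\lambda^k)$ such that
\[
\rho_k\geq r_k,\qquad \rho_k\geq\rho_{k-1}+\max_a|\sigma^k(a)|\qquad(\rho_{-1}=0).
\]
The set $\Delta_k=\bigcup_{|i|\leq\rho_k}E^i\Delta$ cuts the domain into half-open \defi{cells of level $k$}. On each cell, $\pi(t)_{[-\rho_k,\rho_k]}$ is constant and $E^i$ is a translation for $|i|\leq\rho_k$. So $B_k$ is the union of a set $\tilde A_k$ of cells, and on each of them $f_k$ is constant and $E_k$ is a translation.

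The left endpoints of these cells lie on $|\Delta|$ orbit segments of length $2\rho_k+1$. Visits to $B_k$ are at least $\min_a|\sigma^k(a)|$ steps apart. Therefore $|\tilde A_k|$ is bounded.

Let $k<l$ and $J\in\tilde A_l$. Before $J$ returns to $B_l$, its iterates contain no point of $\Delta_k$ in their interior, by the choice of $\rho_l$. So each of them lies in a single cell of level $k$. Listing the cells of $\tilde A_k$ that are visited defines a morphism $\sigma_{k,l}:\tilde A_l^*\to\tilde A_k^*$. By uniqueness of desubstitution,
\begin{equation}\label{eq:cover}
f_k\circ\sigma_{k,l}=\sigma^{l-k}\circ f_l .
\end{equation}
Let $M_{k,l}$ be its matrix. For fixed $k$ it is positive when $l$ is large, because $E$ is minimal.

The set $\tilde A_k$ carries two orders, given by the positions of the intervals $J$ and of the intervals $E_kJ$. The components of $B_k$ divide each order into blocks. The \defi{type} of level $k$ consists of these orders, these blocks and the labelling $f_k$. There are finitely many types.

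A positive vector $\ell$ indexed by $\tilde A_k$ is \defi{admissible} if, for each component of $B_k$, the two corresponding blocks have the same total length. Such a vector, together with the two orders, defines an interval exchange $E_{k,\ell}$. The true lengths of the cells are admissible.

\begin{lem}\label{lem:towers}
Let $k<l$, let $\ell$ be admissible at level $l$, and put $\ell'=M_{k,l}\ell$. Then $\ell'$ is admissible at level $k$. The first return map of $E_{k,\ell'}$ to a finite union of intervals is a copy of $E_{l,\ell}$. The return towers fill the domain, and the tower over $J$ reads $\sigma_{k,l}(J)$.
\end{lem}
\begin{proof}
Put $n_J=|\sigma_{k,l}(J)|$. The set $B_k$ has two partitions into intervals $E_k^iJ$ with $J\in\tilde A_l$. The first uses $0\leq i<n_J$, and the second uses $0<i\leq n_J$. Give $E_k^iJ$ the length $\ell(J)$, and lay out each partition in its original order.

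The two partitions have the same members outside $B_l$. By admissibility, they give the same length to each component of $B_l$. So the common members, the components of $B_l$ and the components of $B_k$ occupy the same positions in both layouts.

A cell $I\in\tilde A_k$ is a union of members of the first partition, of total length $\ell'(I)$. Its image $E_kI$ is the union of their images, in the same order. Hence $\ell'$ is admissible, and $E_{k,\ell'}$ translates each member of the first layout onto its image in the second. The other assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Under (2) or (3), the covering map sends a natural coding into $X_\sigma$, and onto it by minimality. So (1) follows from Proposition~\ref{prop:necessary}.

Assume (1). Choose $k<l$ of the same type with $M_{k,l}$ positive, and identify $\tilde A_l$ with $\tilde A_k$. Then $\tilde\sigma=\sigma_{k,l}$ is a primitive substitution. By~\eqref{eq:cover} it covers $\sigma^{l-k}$, so its dominant eigenvalue is $\tilde\lambda=\lambda^{l-k}$.

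The admissible vectors are the positive vectors of a linear subspace. They form a nonempty set, which $M_{k,l}$ preserves. The Perron--Frobenius eigenvector $\ell$ is a limit of normalized iterates of such a vector, so it is admissible. Put $\tilde E=E_{k,\ell}$. By Lemma~\ref{lem:towers}, $\tilde E$ induces a copy of itself scaled by $1/\tilde\lambda$, so it is self-similar.

Iterating, for each $n$ the domain of $\tilde E$ splits into towers. The tower indexed by $J$ reads $\tilde\sigma^n(J)$, and its floors are intervals of length $\ell(J)/\tilde\lambda^n$. Since $M_{k,l}$ is positive, every orbit visits every floor, so $\tilde E$ is minimal. A word of length $m$ in an itinerary is read on an interval of positive length. For large $n$ this interval is not covered by the top $m$ floors of the towers, so the word occurs in some $\tilde\sigma^n(J)$. Conversely, each $\tilde\sigma^n(J)$ occurs in an itinerary. Hence the natural coding of $\tilde E$ is $X_{\tilde\sigma}$, which proves (3).

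To obtain (2), take the alphabet $\tilde A_k\sqcup\dots\sqcup\tilde A_{l-1}$. Let $\hat\sigma$ act by $\sigma_{j-1,j}$ on $\tilde A_j$ for $k<j\leq l$, still identifying $\tilde A_l$ with $\tilde A_k$. By~\eqref{eq:cover}, $\hat\sigma$ covers $\sigma$. For $k\leq j<l$, the same tower argument shows that the words of the natural coding of $E_{j,M_{j,l}\ell}$ are the subwords of the $\sigma_{j,l}\tilde\sigma^n(J)$. Every letter occurs in an image of $\hat\sigma$, so these are exactly the words of $\hat\sigma$ over $\tilde A_j$. Thus $X_{\hat\sigma}$ is the natural coding of these $l-k$ exchanges placed side by side.

Finally, let $\sigma$ be iwip. By~\ref{F:fibres}, the map $Q$ identifies $\cW_0$ with the space of locally constant functions on $\Omega_A$. By Proposition~\ref{prop:criterion}, condition (1) therefore holds if and only if $\Omega_A$ has finitely many components. We conclude with~\ref{F:botany}.
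\end{proof}

\section{Rauzy fractals and spectrum}\label{sec:spectrum}

Let $d=|A|$, and let $w\mapsto\bar w$ be the abelianization map from $F_A$ to $\Z^A$. We work in the ring of Laurent polynomials with integer coefficients in variables $t_a$, $a\in A$. The norm $\|\cdot\|$ of a polynomial, or of a vector of polynomials, is the sum of the absolute values of its coefficients. It is submultiplicative.

A word $w$ traces a path in the grid $\Z^A$, starting at the origin. The $1$-chain of this path is the vector $\D(w)$ of abelianized Fox derivatives~\cite{Fox}, defined by
\[
\D(a)=e_a,\qquad \D(uv)=\D(u)+t^{\bar u}\D(v).
\]
It satisfies
\begin{equation}\label{eq:fox}
\|\D(w)\|\leq|w|,\qquad \sum_{c\in A}(t_c-1)\D(w)_c=t^{\bar w}-1 .
\end{equation}
For an automorphism $\psi$, let $J_\psi$ be the matrix with columns $\D(\psi(a))$. Let $\psi_*$ be the ring automorphism $t^{\bar u}\mapsto t^{\overline{\psi(u)}}$, which preserves the norm. The chain rule reads
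\[
\D(\psi(w))=J_\psi\cdot\psi_*\D(w).
\]

\begin{lem}\label{lem:minors}
For each $w\in[F_A,F_A]$ there is a constant $C_w$ such that, for every automorphism $\psi$,
\[
\|\D(\psi(w))\|\leq C_w\max_{a\in A}|\psi\inv(a)|^{d-2}.
\]
\end{lem}
\begin{proof}
Put $J=J_\psi$ and $m=\max_a|\psi\inv(a)|$. The chain rule gives $J\cdot\psi_*(J_{\psi\inv})=\mathrm{Id}$. So $\det J$ is a unit, that is, a monomial up to sign, and the entries of $J\inv$ have norm at most $m$. By Jacobi's identity, each $2\times2$ minor of $J$ equals $\pm\det J$ times a minor of $J\inv$ of size $d-2$. Its norm is therefore at most $(d-2)!\,m^{d-2}$.

For $w=aba\inv b\inv$ with $a,b\in A$, we have $\D(w)=(1-t_b)e_a+(t_a-1)e_b$. By~\eqref{eq:fox}, $\psi_*(t_a)-1=\sum_c(t_c-1)J_{ca}$, and similarly for $b$. The chain rule now gives
\[
\D(\psi(w))_i=\sum_{c\in A}(t_c-1)\,(J_{ca}J_{ib}-J_{cb}J_{ia}),
\]
which proves the bound in this case. Any $w\in[F_A,F_A]$ is a product of conjugates of such commutators. On $[F_A,F_A]$ the map $\D$ is additive, and conjugation multiplies it by a monomial. The general case follows.
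\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
Write $\lambda=\lambda_\sigma$ and $\mu=\lambda_{\sigma\inv}$. The entries of $M^{-k}$ are bounded by the lengths $|\sigma^{-k}(a)|$, so the eigenvalues of $M\inv$ have modulus at most $\mu$. Let $\lambda,\beta_2,\dots,\beta_d$ be the eigenvalues of $M$, with the $\beta_i$ in any order. As $\det M=\pm1$,
\[
\lambda|\beta_2|=\prod_{i\geq3}|\beta_i|\inv\leq\mu^{d-2}<\lambda .
\]
So all the $\beta_i$ have modulus less than $1$. Every nonconstant monic integer factor of the characteristic polynomial has a root of modulus at least $1$. Hence this polynomial is irreducible, and $\sigma$ is irreducible Pisot.

We now verify the hypothesis of Proposition~\ref{prop:coincidence}. Let $e$ and $e'$ be edges whose height intervals meet. Choose two positively oriented grid paths with the same origin and the same end, the first through $e$ and the second through $e'$. Let $u,u'\in A^*$ be their labels. Then $w=u{u'}\inv$ belongs to $[F_A,F_A]$, and
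\[
\D(\sigma^k(w))=\D(\sigma^k(u))-\D(\sigma^k(u')).
\]
The norm of this chain is the number of edges that belong to exactly one of the two image paths. By Lemma~\ref{lem:minors} and the hypothesis $\mu^{d-2}<\lambda$, this number is $o(\lambda^k)$.

The ranges of heights of $\sigma^k(e)$ and $\sigma^k(e')$ overlap in an interval whose length is a fixed positive multiple of $\lambda^k$. So, for some $c>0$ and all large $k$, at least $c\lambda^k$ edges of $\sigma^k(e)$ have their heights in this interval. For large $k$, one of them also belongs to the second image path. Height increases strictly along that path, so this edge belongs to $\sigma^k(e')$. Proposition~\ref{prop:coincidence} applies.

If $d=3$ and $\sigma$ is parageometric, the hypothesis $\mu<\lambda$ is~\ref{F:HM}.
\end{proof}

\section{Examples}

\begin{example}
For the Thue--Morse substitution $a\mapsto ab$, $b\mapsto ba$, it is classical that $p(n+1)-p(n)$ takes each of the values $2$ and $4$ infinitely often. Its subshift is therefore not eventually dendric, and it has no interval exchange cover. So the question of~\cite{CM} whether every substitution has such a cover has a negative answer.
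\end{example}

\begin{example}
The answer remains negative among iwip automorphisms. The primitive substitution
\[
\sigma:\quad a\mapsto b,\quad b\mapsto c,\quad c\mapsto abbb
\]
is an automorphism of $F_A$. Its characteristic polynomial $x^3-3x-1$ is irreducible, with roots approximately $1.879$, $-1.532$ and $-0.347$. The roots have distinct moduli, so every positive power of $M$ has an irreducible characteristic polynomial. A periodic proper free factor would give an invariant rational subspace for some power, so $\sigma$ is iwip.

The smallest root gives $\lambda_{\sigma\inv}>2.8>\lambda_\sigma$. Hence $\sigma$ is neither geometric nor parageometric. By Theorem~\ref{thm:cover} it has no interval exchange cover, and its limit set is totally disconnected. Its compact heart is nevertheless generated by a tree substitution, by Theorem~\ref{thm:tree}.
\end{example}

\begin{example}
By Theorem~\ref{thm:iet}, every minimal dendric subshift on three letters, substitutive or not, is a coding of an exchange of at most nine intervals. For comparison, the exchange computed in~\cite[Section~5.1]{CM} for $a\mapsto ac$, $b\mapsto ab$, $c\mapsto b$ has eight arcs on the circle.
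\end{example}

\begin{thebibliography}{GJLL98}

\bibitem[ABB+15]{ABBLS} S.~Akiyama, M.~Barge, V.~Berth\'e, J.-Y.~Lee and A.~Siegel. On the Pisot substitution conjecture. In \emph{Mathematics of aperiodic order}, Progr. Math. 309, Birkh\"auser, 2015, 33--72.

\bibitem[AR91]{AR} P.~Arnoux and G.~Rauzy. Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$. \emph{Bull. Soc. Math. France} 119 (1991), 199--215.

\bibitem[Arn88]{Arn} P.~Arnoux. Un exemple de semi-conjugaison entre un \'echange d'intervalles et une translation sur le tore. \emph{Bull. Soc. Math. France} 116 (1988), 489--500.

\bibitem[AY81]{AY} P.~Arnoux and J.-C.~Yoccoz. Construction de diff\'eomorphismes pseudo-Anosov. \emph{C. R. Acad. Sci. Paris} 292 (1981), 75--78.

\bibitem[Bar16]{Bar} M.~Barge. Pure discrete spectrum for a class of one-dimensional substitution tiling systems. \emph{Discrete Contin. Dyn. Syst.} 36 (2016), 1159--1173.

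\bibitem[BD02]{BD} M.~Barge and B.~Diamond. Coincidence for substitutions of Pisot type. \emph{Bull. Soc. Math. France} 130 (2002), 619--626.

\bibitem[BFH97]{BFH} M.~Bestvina, M.~Feighn and M.~Handel. Laminations, trees, and irreducible automorphisms of free groups. \emph{Geom. Funct. Anal.} 7 (1997), 215--244.

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel. Train tracks and automorphisms of free groups. \emph{Ann. of Math.} 135 (1992), 1--51.

\bibitem[BJ12]{BJ} X.~Bressaud and Y.~Jullian. Interval exchange transformation extension of a substitution dynamical system. \emph{Confluentes Math.} 4 (2012), 1250005.

\bibitem[BJS12]{BJS} V.~Berth\'e, T.~Jolivet and A.~Siegel. Substitutive Arnoux--Rauzy sequences have pure discrete spectrum. \emph{Unif. Distrib. Theory} 7 (2012), 173--197.

\bibitem[BK06]{BK} M.~Barge and J.~Kwapisz. Geometric theory of unimodular Pisot substitutions. \emph{Amer. J. Math.} 128 (2006), 1219--1282.

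\bibitem[CH12]{CH12} T.~Coulbois and A.~Hilion. Botany of irreducible automorphisms of free groups. \emph{Pacific J. Math.} 256 (2012), 291--307.

\bibitem[CH14]{CH14} T.~Coulbois and A.~Hilion. Rips induction: index of the dual lamination of an $\mathbb R$-tree. \emph{Groups Geom. Dyn.} 8 (2014), 97--134.

\bibitem[CHL09]{CHL} T.~Coulbois, A.~Hilion and M.~Lustig. $\mathbb R$-trees, dual laminations, and compact systems of partial isometries. \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 345--368.

\bibitem[CHR15]{CHR} T.~Coulbois, A.~Hilion and P.~Reynolds. Indecomposable $F_N$-trees and minimal laminations. \emph{Groups Geom. Dyn.} 9 (2015), 567--597.

\bibitem[CM17]{CM} T.~Coulbois and M.~Minervino. Tree substitutions and Rauzy fractals. arXiv:1711.03535.

\bibitem[Cou09]{Cou} T.~Coulbois. Fractal trees for irreducible automorphisms of free groups. arXiv:0910.3192.

\bibitem[DP21]{DP} F.~Dolce and D.~Perrin. Eventually dendric shift spaces. \emph{Ergodic Theory Dynam. Systems} 41 (2021), 2023--2048.

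\bibitem[Ei03]{Ei} H.~Ei. Some properties of invertible substitutions of rank $d$, and higher dimensional substitutions. \emph{Osaka J. Math.} 40 (2003), 543--562.

\bibitem[EL24]{EL} B.~Espinoza, joint work with J.~Leroy. Dynamics of dendric subshifts. Talk at Dyadisc~7, Valpara\'iso, December 2024.

\bibitem[Fox53]{Fox} R.~H.~Fox. Free differential calculus I. \emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem[GJLL98]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig. An index for counting fixed points of automorphisms of free groups. \emph{Duke Math. J.} 93 (1998), 425--452.

\bibitem[GL95]{GL} D.~Gaboriau and G.~Levitt. The rank of actions on $\mathbb R$-trees. \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995), 549--570.

\bibitem[GL25]{GhL} F.~Gheeraert and J.~Leroy. $\mathcal S$-adic characterization of minimal dendric shifts. \emph{Discrete Math. Theor. Comput. Sci.} 27:2 (2025).

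\bibitem[HM07]{HM} M.~Handel and L.~Mosher. Parageometric outer automorphisms of free groups. \emph{Trans. Amer. Math. Soc.} 359 (2007), 3153--3183.

\bibitem[HS03]{HS} M.~Hollander and B.~Solomyak. Two-symbol Pisot substitutions have pure discrete spectrum. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 533--540.

\bibitem[IK91]{IK} S.~Ito and M.~Kimura. On Rauzy fractal. \emph{Japan J. Indust. Appl. Math.} 8 (1991), 461--486.

\bibitem[IR06]{IR} S.~Ito and H.~Rao. Atomic surfaces, tilings and coincidence I. Irreducible case. \emph{Israel J. Math.} 153 (2006), 129--155.

\bibitem[Jul11]{Jul} Y.~Jullian. Construction du c\oe ur compact d'un arbre r\'eel par substitution d'arbre. \emph{Ann. Inst. Fourier} 61 (2011), 851--904.

\bibitem[KH95]{KH} A.~Katok and B.~Hasselblatt. \emph{Introduction to the modern theory of dynamical systems}. Cambridge Univ. Press, 1995.

\bibitem[KL10]{KL10} I.~Kapovich and M.~Lustig. Intersection form, laminations and currents on free groups. \emph{Geom. Funct. Anal.} 19 (2010), 1426--1467. arXiv:0711.4337.

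\bibitem[KL14]{KL14} I.~Kapovich and M.~Lustig. Invariant laminations for irreducible automorphisms of free groups. \emph{Q. J. Math.} 65 (2014), 1241--1275.

\bibitem[Mos96]{Mos} B.~Moss\'e. Reconnaissabilit\'e des substitutions et complexit\'e des suites automatiques. \emph{Bull. Soc. Math. France} 124 (1996), 329--346.

\bibitem[Nak24]{Nak} K.~Nakaishi. Pisot substitution conjecture and Rauzy fractals. arXiv:2401.07771.

\bibitem[Que87]{Que} M.~Queff\'elec. \emph{Substitution dynamical systems: spectral analysis}. Lecture Notes in Math. 1294, Springer, 1987.

\bibitem[SS26]{SS} J.~Seo and W.~Steiner. Transcendence of dendric beta-expansions with pure discrete spectrum. arXiv:2610.00856.

\bibitem[Vee82]{Vee} W.~A.~Veech. Gauss measures for transformations on the space of interval exchange maps. \emph{Ann. of Math.} 115 (1982), 201--242.

\end{thebibliography}

\end{document}
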